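\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{An integer lattice model for a quantum mechanical particle
with exact conservation of probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integer numbers $a_s,b_s$ of particles or antiparticles of two types occupy a
cyclic lattice with any number $N\ge4$ of sites. A deterministic, reversible
rule is constructed that conserves $M=\sum_s(a_s^2+b_s^2)$ exactly. If the time
step divides the revival time, the rule follows a quantum mechanical free
particle \emph{for all times}, with a relative error at most $CN^{5/4}M^{-1/4}$
for large $M$. For a general Hamiltonian the same accuracy is kept during
$M^{(2N-3)/4}$ steps. Both exponents of $M$ are optimal: for each $N$, the least
worst-case error is determined, up to constant factors, for every number of
steps. A local rule is also given, with an error that grows at most linearly
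in time.
\end{abstract}
\maketitle

A classical image of a quantum particle can be obtained by reading the real and
imaginary parts of its wave function as the populations of two species. De la
Torre~\cite{dlt} gave such a model on a ring with an odd number of sites, where
particles $A$ and $B$ create each other and their antiparticles. It agrees with
the free Schr\"odinger evolution to first order in the time step. However, the
populations do not remain integers, and the sum of their squares, which
represents the total probability, grows exponentially. Other models remove one
defect or the other. Quantum lattice gases~\cite{qlg} conserve probability but
have continuous amplitudes. The scheme of Fredkin and Barton~\cite{fredkin} and
the automata of Elze~\cite{elze} are integer valued and reversible, but do not
conserve the sum of squares; the linear recursions behind them conserve instead
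a product of amplitudes at two different times. As Elze observes, an equal-time
normalization is in tension with integer variables. Indeed, an integer matrix
that preserves the sum of squares can only permute the variables and change
their signs. We show here that a \emph{nonlinear} rule can be integer valued,
reversible and exactly conservative, and that its errors need not accumulate. We
also find the best accuracy that an integer conservative rule can have. To our
knowledge, no earlier model combines these properties.

Consider a ring of $N$ sites with lattice constant $a$. The integers $a_s$ and
$b_s$ count the particles $A$ and $B$ at site $s$, negative values standing for
antiparticles. We write $z_s=a_s+ib_s$ and regard the configuration $z$ also as
a point of $\mathbb Z^D$, $D=2N$, with Euclidean norm $|z|$. Fix a positive
integer $M=R^2$. Let $\Sigma$ be the sphere of radius $R$ in $\mathbb R^D$, and
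let
\begin{equation}
S=\Big\{z\in\mathbb Z^D:\ \sum_s(a_s^2+b_s^2)=M\Big\},\qquad n=\#S .
\end{equation}
An exactly conservative rule is a map $\Phi:S\to S$, and it is reversible if it
is a permutation. With $\hbar=2m=1$ and $g=2\pi/(Na)$, the momentum $P$ has the
eigenvalue $gk$ on the normalized plane wave $\phi_k$, for the integers
$-N/2<k\le N/2$. A time step $\tau$ of the free particle is
\begin{equation}
U=\exp(-i\tau P^2). \label{free}
\end{equation}
The master equation of Ref.~\cite{dlt} is $z\to(1-i\tau P^2)z$. Two properties
of $U$ will be useful. It fixes the point $x_0=R\phi_0$ of $\Sigma$. Also,
$U^T=1$ when $\tau=2\pi/(g^2T)$ with integer $T$, that is, when $\tau$ divides
the revival time.

The rule is defined by giving a label to each configuration. Choose an integer
$T\ge1$ and write $n=JT+l$ with $0\le l<T$. Take points $y_1,\dots,y_J$ spread
evenly over $\Sigma$, in a way specified later. The labels are the pairs
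$(i,j)$ with $1\le i\le J$ and $0\le j<T$, placed at the points $U^jy_i$,
together with $l$ further labels placed at $x_0$. Assign the $n$ labels
one-to-one to the $n$ configurations so that the largest distance between a
configuration and its label is as small as possible. Let $\pi_T$ be a
permutation that minimizes $\max_i|U^Ty_i-y_{\pi_T(i)}|$, taken to be the
identity if $U^T=1$. One step of $\Phi$ changes the label according to
\begin{equation}
(i,j)\longrightarrow(i,j+1)\quad(j<T-1),\qquad
(i,T-1)\longrightarrow(\pi_T(i),0), \label{rule}
\end{equation}
and leaves the labels at $x_0$ unchanged. The label is a function of the
populations, so that no further variable has been introduced. Clearly $\Phi$ is
a permutation of $S$. The reason why errors do not accumulate is also visible:
the labels move with the exact quantum evolution, and the distance to the label
is paid only at the beginning and at the end of a trajectory.

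Our main result is the following. Here and below $C$ and $c$ denote positive
absolute constants, whose values may change from line to line; a subscript
indicates dependence on a parameter. \emph{Let $N\ge4$, $M\ge1$ and $T\ge1$, and
let $U$ be any unitary operator with a fixed point $x_0\in\Sigma$. Then}
\begin{equation}
|\Phi^tz-U^tz|\le CN^{5/4}M^{1/4}+CN^{1/2}\big(T\sqrt M\big)^{1/(2N-1)}
\label{main}
\end{equation}
\emph{for every $z\in S$ and $0\le t\le T$. If $U^T=1$, this holds for all $t$.}

The first term dominates when $T\le M^{(2N-3)/4}$. We will also see that every
point of $\Sigma$ is within $CN^{5/4}M^{1/4}$ of $S$. Therefore, in this range,
each normalized solution $c_s(t)$ of the Schr\"odinger equation is followed by a
trajectory of the model and, by the Cauchy--Schwarz inequality,
\begin{equation}
\sum_s\Big|\frac{a_s^2(t)+b_s^2(t)}{M}-|c_s(t)|^2\Big|\le CN^{5/4}M^{-1/4}.
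\label{born}
\end{equation}
The same bound, multiplied by the operator norm, applies to the expectation
value of any observable, for instance the drift velocity $2P$. For the free
particle with $\tau=2\pi/(g^2T)$ these bounds hold forever.

The dependence on $M$ and $T$ cannot be improved, even by an irreversible rule.
\emph{If the real $D\times D$ matrix of $U$ has an entry that is not an integer,
then for infinitely many $M$ every map $\Phi:S\to S$ satisfies}
\begin{equation}
\max_{z\in S}|\Phi z-Uz|\ge\tfrac12M^{1/4}. \label{onestep}
\end{equation}
This applies to the free particle whenever $0<\tau g^2N^2<2\pi$, since the
diagonal entry $N^{-1}\sum_k\cos(\tau g^2k^2)$ then lies strictly between $0$
and $1$. \emph{Moreover, for the free particle with $N\ge4$, for all
sufficiently large $M$ and all $T\ge1$,}
\begin{equation}
E\equiv\sup_\tau\ \min_{\Phi:S\to S}\ \max_{z\in S,\,t\le T}|\Phi^tz-U^tz|
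\asymp\min\Big\{\sqrt M,\ M^{1/4}+\big(T\sqrt M\big)^{1/(2N-1)}\Big\},
\label{sharp}
\end{equation}
\emph{where the threshold for $M$ and the implied constants depend only on $N$.}

We now prove these statements. For probability measures $\nu,\nu'$ on $\Sigma$,
let $W(\nu,\nu')$ be the least $\epsilon$ such that $\nu$ can be transported to
$\nu'$ without moving any mass farther than the Euclidean distance $\epsilon$.
This is the $\infty$-Wasserstein metric, and it is invariant under rotations. By
Strassen's theorem~\cite{strassen},
\begin{equation}
W(\nu,\nu')\le\epsilon\iff
\nu(X)\le\nu'(X^\epsilon)\ \text{ for all closed }X\subset\Sigma,
\label{strassen}
\end{equation}
where $X^\epsilon$ is the closed $\epsilon$-neighborhood of $X$. In particular,
an average of measures that are all within $\epsilon$ of $\nu$ is within
$\epsilon$ of $\nu$. If $\nu$ and $\nu'$ are uniform on two lists of equal
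length, Hall's marriage theorem turns Eq.~\eqref{strassen} into a one-to-one
matching of the lists with distances at most $\epsilon$. The use of matchings to
approximate a map by a permutation goes back to Lax~\cite{lax}, and the columns
of labels in Eq.~\eqref{rule} are modeled on the Rokhlin towers of ergodic
theory~\cite{halmos}.

Let $\mu$ and $\sigma$ be the uniform probability measures on $S$ and on
$\Sigma$. The central estimate is that, for $N\ge4$,
\begin{equation}
W(\mu,\sigma)\le\Delta\equiv CN^{5/4}\sqrt R. \label{key}
\end{equation}
The closest result known to us is that of Sardari~\cite{sardari}: for $D\ge5$,
$\delta>0$ and large $R$, every cap of radius $R^{1/2+\delta}$ contains lattice
points, and the exponent $1/2$ is optimal. A reversible rule requires a
transport of the whole measure, and we need it without the loss $\delta$.
(Bounds on $W$ for other point sets are given in Refs.~\cite{borda}.) We prove
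Eq.~\eqref{key} first for four sites, $D=8$. In this case Jacobi's
formula~\cite{grosswald}, $n=16\sum_{d|M}(-1)^{M+d}d^3$, gives
\begin{equation}
12R^6\le n\le20R^6. \label{jacobi}
\end{equation}

Let us count the configurations near a point $x\in\Sigma$. Fix a smooth radial
function $w$ on $\mathbb R^8$, with $0\le w\le1$, $w(u)=1$ for $|u|\le1/2$ and
$w(u)=0$ for $|u|\ge1$. We claim that, for $r\ge1$,
\begin{equation}
n_r(x)\equiv\sum_{z\in S}w\Big(\frac{z-x}{r}\Big)=\Lambda_r+O(r^5),
\label{count}
\end{equation}
where $\Lambda_r$ does not depend on $x$ and the implied constant is absolute.
The value of $\Lambda_r$ will not be needed. We use the circle method with
Poisson summation, in a simpler form than that of Ref.~\cite{sardari}. With
$e(\alpha)=\exp(2\pi i\alpha)$,
\begin{equation}
n_r(x)=\int_0^1d\alpha\;e(-\alpha M)
\sum_{z\in\mathbb Z^8}w\Big(\frac{z-x}{r}\Big)e(\alpha|z|^2).
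\end{equation}
The Farey dissection of order $\lfloor r\rfloor$ divides the circle of
integration into arcs $\alpha=p/q+\beta$, with $p$ coprime to $q\le r$ and
$|\beta|\le1/(qr)$. On each arc, Poisson summation over the residue classes
modulo $q$ turns the sum over $z$ into
\begin{equation}
\sum_{m\in\mathbb Z^8}\gamma_m\widehat F(m/q),\qquad
\gamma_m=q^{-8}\sum_{u\bmod q}e\Big(\frac{p|u|^2+m\cdot u}{q}\Big),
\end{equation}
where $\widehat F(\xi)=\int w((y-x)/r)\,e(\beta|y|^2-\xi\cdot y)\,dy$. A
one-dimensional Gauss sum has modulus at most $\sqrt{2q}$, and so
$|\gamma_m|\le16q^{-4}$. Since $w$ is radial, the terms with $m=0$ depend on $x$
only through $|x|=R$. They make up $\Lambda_r$.

Two inequalities control the remaining terms. The first one describes the
spreading of a free wave packet:
\begin{equation}
\Big|\int w(u)\,e(\theta|u|^2-\eta\cdot u)\,du\Big|
\le\frac{C}{(1+|\theta|)^4}\Big(1+\frac{|\eta|}{1+|\theta|}\Big)^{-16}.
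\label{packet}
\end{equation}
For $|\theta|\le1$ it holds because the functions $w(u)e(\theta|u|^2)$ form a
bounded set in Schwartz space. For $|\theta|>1$, Fourier inversion of $w$ shows
that the left side equals
$(2|\theta|)^{-4}\,|\int\widehat w(\zeta)\,e(-|\zeta|^2/4\theta)\,
e(\eta\cdot\zeta/2\theta)\,d\zeta|$, and the functions
$\widehat w(\zeta)e(-|\zeta|^2/4\theta)$ again form a bounded set. The second
inequality says that a segment centered at the origin has little of its length
near the other lattice points: for $v\in\mathbb R^8$ and $0<\delta\le4$,
\begin{equation}
\int_{-1}^1ds\sum_{m\ne0}\Big(1+\frac{|m-sv|}{\delta}\Big)^{-16}\le C\delta.
\label{line}
\end{equation}
If all $|v_i|\le1/2$, then $|m-sv|\ge\frac12\max_i|m_i|$, and the sum is at most
$C\delta^{16}\le C\delta$. Otherwise, say $|v_1|>1/2$, we bound each term by
$\prod_i(1+|m_i-sv_i|/\delta)^{-2}$ and sum over all $m$. The sums over
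$m_2,\dots,m_8$ are at most $2+2\delta$ each. The sum over $m_1$ is a function
of $sv_1$ with period $1$ and mean $2\delta$. As $sv_1$ covers at least one
period, its average over $s$ is at most $4\delta$. This proves
Eq.~\eqref{line}.

Now divide each arc into the parts where $\lambda\le1+|\beta|r^2<2\lambda$, with
$\lambda=1,2,4,\dots$. A part that is not empty has $\lambda\le2r/q$, so that
$\delta=2q\lambda/r\le4$. The substitution $y=x+ru$ and Eq.~\eqref{packet},
with $\theta=\beta r^2$ and $\eta=r(m/q-2\beta x)$, give on this part
\begin{equation}
|\widehat F(m/q)|\le Cr^8\lambda^{-4}
\Big(1+\frac{|m-2q\beta x|}{\delta}\Big)^{-16}.
\end{equation}
We sum over $m\neq0$ and integrate over $|\beta|\le2\lambda/r^2$ by means of
Eq.~\eqref{line}. The contribution of the part is at most
\begin{equation}
Cq^{-4}\cdot r^8\lambda^{-4}\cdot\frac{\lambda}{r^2}\cdot\frac{q\lambda}{r}
=C\,\frac{r^5}{q^3\lambda^2}. \label{part}
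\end{equation}
There are at most $q$ values of $p$, and the sums over $q$ and $\lambda$
converge. Equation~\eqref{count} follows.

In order to pass from counting to transport we add the discrepancies of all
dyadic scales, as Laczkovich did in Euclidean space~\cite{lacz}, and use a test
function in the manner of Sodin and Tsirelson~\cite{sodin}. Let
$\omega_r=\int w((y-x)/r)\,d\sigma(y)$, which is independent of $x\in\Sigma$,
and let $K_r$ be the averaging operator with kernel $w((y-x)/r)/\omega_r$. These
operators are symmetric and satisfy $K_r1=1$. They commute, because the kernel
of a product of two of them depends only on the distance and is thus symmetric.
The measure $\mu$, smoothed by $K_r$, has the density $f_r=n_r/(n\omega_r)$ with
respect to $\sigma$. Averaging Eq.~\eqref{count} over $x$ gives
$n\omega_r=\Lambda_r+O(r^5)$. For $r\le4R$ we have $\omega_r\ge c(r/R)^7$, and
for $r\ge4R$ we have $f_r=1$. With Eq.~\eqref{jacobi} we obtain
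\begin{equation}
|f_r-1|\le C_1R/r^2\qquad(r\ge1), \label{density}
\end{equation}
for a fixed constant $C_1\ge1$. Put $r_j=2^j\sqrt{2C_1R}$, and abbreviate
$f_{r_j}$ and $K_{r_j}$ as $f_j$ and $K_j$. Then $f_0\ge1/2$. Since
$K_{j+1}f_j=K_jf_{j+1}$,
\begin{equation}
f_j-f_{j+1}=(1-K_{j+1})(f_j-1)-(1-K_j)(f_{j+1}-1). \label{tele}
\end{equation}
For a Lipschitz function $\chi$ on $\Sigma$ we have, in the norm of
$L^1(\sigma)$, $\|\chi-K_r\chi\|_1\le(\pi r/2)\|\nabla\chi\|_1$. Indeed, $K_r$
moves a point along a great circle, in a uniformly chosen direction, by an arc
of length at most $\pi r/2$. If the starting point is distributed as $\sigma$,
so is each intermediate point. Integration along the arc gives the inequality
for smooth $\chi$, and approximation gives the general case. We multiply
Eq.~\eqref{tele} by $\chi$, integrate, and sum over $j$:
\begin{equation}
\Big|\int\chi\,(f_0-1)\,d\sigma\Big|
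\le\frac{\pi}{2}C_1R\sum_{j\ge0}
\Big(\frac{r_{j+1}}{r_j^2}+\frac{r_j}{r_{j+1}^2}\Big)\|\nabla\chi\|_1
\le4r_0\|\nabla\chi\|_1 .
\end{equation}
Given a closed set $X$, let $Y=X^{r_0}$ and $G=Y^{8r_0}\setminus Y$, and take
$\chi=\max\{0,1-\mathrm{dist}(\cdot,Y)/(8r_0)\}$. Then
$4r_0\|\nabla\chi\|_1\le\sigma(G)/2$. Since $K_0$ moves mass by at most $r_0$
and $f_0\ge1/2$,
\begin{align}
\mu(X)&\le\int_Yf_0\,d\sigma=\int\chi f_0\,d\sigma-\int_G\chi f_0\,d\sigma
\nonumber\\
&\le\sigma(Y)+\tfrac12\int_G\chi\,d\sigma+\tfrac12\sigma(G)
\le\sigma(X^{9r_0}).
\end{align}
Thus $W(\mu,\sigma)\le9r_0$, which is Eq.~\eqref{key} for four sites.

Larger lattices are reduced to this case. For any rotation $O$ of $\mathbb R^8$
we have $W(O\mu,\mu)\le2W(\mu,\sigma)$. Matching on each sphere separately, we
get a norm-preserving permutation of $\mathbb Z^8$ that differs from $O$ by at
most $C|z|^{1/2}$ at each $z$. A rotation of $\mathbb R^D$ is a product of
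$2D-3$ layers of rotations in disjoint coordinate planes~\cite{sameh}: the
matrix entry $(i,j)$, $i>j$, is eliminated in layer $D-i+2j-1$ by rotating rows
$i-1$ and $i$. In each layer we pair the unused coordinates arbitrarily and
group the $N$ planes into blocks of four. The planes left over, at most three,
are treated in one more layer, in a block completed with planes that are not
rotated. On each block we replace the rotation by the permutation just found.
If $z_{(\kappa)}$ denotes the part of $z$ in block $\kappa$, the error of a
layer is at most
\begin{equation}
C\Big(\sum_\kappa|z_{(\kappa)}|\Big)^{1/2}\le CN^{1/4}\sqrt R. \label{layer}
\end{equation}
There are at most $4D$ layers, and their errors add at worst, because rotations
are isometries. Hence $W(\mu,O\mu)\le CN^{5/4}\sqrt R$ for all $O\in SO(D)$. The
average of $O\mu$ over the Haar measure is $\sigma$, and Eq.~\eqref{key} is
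proved. (An analogous averaging over translations appears in Ref.~\cite{dudko}.)
We also record that
\begin{equation}
(2D)^{-(D-8)/2}R^{D-2}\le n\le C_NR^{D-2}. \label{size}
\end{equation}
Both bounds follow from Eq.~\eqref{jacobi} on fixing the first $D-8$
coordinates. For the lower one, restrict each of them to modulus at most
$R/\sqrt{2D}$. This allows at least $R/\sqrt{2D}$ values for each and leaves at
least $M/2$ for the last eight squares.

We can now specify the points $y_i$ and prove Eq.~\eqref{main}. Put
\begin{equation}
\epsilon=14R\,(T/n)^{1/(D-1)}\le28\sqrt N\,(RT)^{1/(D-1)}. \label{eps}
\end{equation}
If $T>n$, then $\epsilon$ exceeds the diameter of $\Sigma$ and there is nothing
to prove. Otherwise we choose the $y_i$, with repetitions allowed, so that
\begin{equation}
\nu=\frac Tn\sum_{i=1}^J\delta_{y_i}+\frac ln\,\delta_{x_0}
\qquad\text{satisfies}\qquad W(\nu,\sigma)\le\epsilon. \label{nu}
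\end{equation}
This is done by a tree argument known from partitions of equal
measure~\cite{gigante}. Let $\rho=4R(2T/n)^{1/(D-1)}$, so that
$3\rho\le\epsilon$. If $\rho>2R$, any choice will do. If not, take a maximal set
of points with mutual distances at least $\rho$ that contains $x_0$. Each
Voronoi cell of this set lies within $\rho$ of its center and contains a cap of
radius $\rho/2$. A cap of Euclidean radius $d\le2R$ has measure at least
$\frac12(d/2R)^{D-1}$~\cite{ball}, and so each cell has mass at least $T/n$. The
graph of touching cells is connected; take a spanning tree rooted at the cell of
$x_0$. Starting from the leaves, each cell other than the root passes to its
parent an amount, smaller than $T/n$, of \emph{its own} mass, chosen so that
what it keeps plus what it has received is a multiple of $T/n$. The root is left
with $l/n$ plus such a multiple. Collecting these masses at the centers gives
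$\nu$, and no mass has moved farther than $3\rho$.

The uniform measure on the $n$ labels is the average of $U^j\nu$ over
$0\le j<T$. It is within $\epsilon$ of $\sigma$, hence within $\Delta+\epsilon$
of $\mu$. Every configuration is therefore within $\Delta+\epsilon$ of its
label. Furthermore, $W(U^T\nu,\nu)\le2\epsilon$. These two measures share the
term $(l/n)\delta_{x_0}$. We remove it by sending the mass that arrives at this
atom on to the destinations of the equal mass that leaves it. This transports
the points $U^Ty_i$ to the points $y_i$ with distances at most $4\epsilon$, so
that $|U^Ty_i-y_{\pi_T(i)}|\le4\epsilon$. In $t\le T$ steps the second
transition of Eq.~\eqref{rule} occurs at most once, and in every other step the
label moves exactly with $U$. Consequently
\begin{equation}
|\Phi^tz-U^tz|\le2(\Delta+\epsilon)+4\epsilon .
\end{equation}
If $U^T=1$ the second transition is exact too, and the bound holds for all $t$.
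With Eqs.~\eqref{key} and \eqref{eps} this is Eq.~\eqref{main}.

Let us see why no rule can do better. One obstruction is the existence of gaps
among the lattice points near a rational direction, found by Wright and extended
by Sardari~\cite{sardari}. If $x^*$ is the pole of $\Sigma$ on the positive
$i$-th axis and $z'\in S$ has $i$-th real coordinate $z'^{\,i}$, then
$|z'-x^*|^2=2R(R-z'^{\,i})$. The distance of a configuration from the pole must
therefore be one of the numbers
\begin{equation}
d_j=\sqrt{2R(\{R\}+j)},\qquad j=0,1,2,\dots, \label{gaps}
\end{equation}
where $\{R\}$ is the fractional part of $R$. Suppose that row $i$ of the real
matrix $U$, a unit vector $u$, has a noninteger entry. Round a large positive
multiple of $u$ to a lattice point, and add unit steps in the coordinate of that
entry until a point $z$ with $1/4\le\{u\cdot z\}\le3/4$ is reached. The number
of steps is bounded in terms of $u$ alone, so that $z$ is at a bounded distance
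from the ray of $u$. With $R=|z|$ it follows that $|Uz-x^*|=O(1)$ and
$R=u\cdot z+O(1/R)$. Thus $\{R\}\ge1/5$ for large $R$, and $Uz$ is at distance
at least $\sqrt{2R/5}-O(1)\ge\frac12\sqrt R$ from $S$. This proves
Eq.~\eqref{onestep}.

The upper bound in Eq.~\eqref{sharp} follows from Eq.~\eqref{main} and the
trivial bound $2R$. For the lower bound we first show that $E\ge c_N\sqrt R$ for
\emph{every} large $M$. By Eq.~\eqref{key} there is a $z\in S$ with
$|z-x^*|\le\Delta$. The first $j$ with $d_j\ge\Delta$ is at most $C_N$, so that
$d_{j+1}\le C_N\sqrt R$ and $d_{j+1}-d_j\ge c_N\sqrt R$. As $\tau$ grows from
$0$ to $1/(gN)^2$, the distance $|Uz-x^*|$ changes continuously from at most
$\Delta$ to at least $c_NR-\Delta$. For some $\tau$ it equals $(d_j+d_{j+1})/2$,
and then $Uz$ is at distance at least $c_N\sqrt R$ from $S$.

The other obstruction is that a slowly moving trajectory runs out of
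configurations. Let $E_0=\min\{R,(RT)^{1/(D-1)}\}$. It remains to show that
$E\ge c_NE_0$, and we may assume $E\le E_0$. Take $\tau=E_0/(g^2RT)$ and a rule
$\Phi$ with error at most $E$ for this $\tau$. By Eq.~\eqref{key}, for large $M$
there is a $z\in S$ with $|\langle\phi_1,z\rangle|\ge R/2$. Then
\begin{equation}
|U^Tz-z|\ge E_0/\pi,\qquad |U^tz-z|\le N^2E_0\,t/T .
\end{equation}
The configurations $\Phi^tz$ with $0\le t\le TE/E_0$ thus lie within $(N^2+1)E$
of $z$. Because $E\ge c_N\sqrt R$, Eqs.~\eqref{strassen}, \eqref{key} and
\eqref{size} show that this cap contains at most $C_NE^{D-1}/R$ points of $S$.
If two of these configurations coincide, the trajectory never leaves the cap,
and at $t=T$ we find $E_0/\pi\le(N^2+2)E$. If they are all different, then
$TE/E_0\le C_NE^{D-1}/R$, that is, $C_NE^{D-2}\ge RT/E_0\ge E_0^{D-2}$. In both
cases $E\ge c_NE_0$, and Eq.~\eqref{sharp} is proved.

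The parity of $N$ has played no role, but its size matters. For $N=2$ and
$M=4^j$, $j\ge1$, there are only $24$ configurations~\cite{grosswald}, namely
those of $M=4$ multiplied by $2^{j-1}$. Unless $U$ permutes them, the relative
error of one step does not tend to zero as $j$ grows. For $N=3$ the proof for
four sites can be repeated with $D=6$. The factors $q^{-4}$, $r^8$ and
$\lambda^{-4}$ in Eq.~\eqref{part} become $q^{-3}$, $r^6$ and $\lambda^{-3}$,
and the remainder in Eq.~\eqref{count} becomes $O(r^3\log2r)$. Jacobi's formula
for six squares gives $n\ge cR^4$~\cite{grosswald}, and now
$\omega_r\ge c(r/R)^5$, so that Eq.~\eqref{density} holds with $C_1=C\log2R$.
Hence Eq.~\eqref{main} is valid for three sites with an additional factor
$\sqrt{\log2M}$ in its first term. We do not know whether this factor is needed.

Equation~\eqref{main} extends to a particle in a potential, and to finite
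lattices of any dimension: it suffices to choose an eigenvalue of the
Hamiltonian $H$ as the zero of energy, so that $e^{-i\tau H}$ has a fixed point.
The model can also be made \emph{local}, at the price of an error bound that
grows with time. On the ring, let
$(Hz)_s=(2z_s-z_{s-1}-z_{s+1})/a^2+V_sz_s$ and $h=4/a^2+\max_s|V_s|$. As in a
block cellular automaton~\cite{margolus}, divide the ring into blocks of four to
seven consecutive sites, and form a second division by shifting the first one by
two sites. Write $H=H_1+H_2$, where $H_1$ contains the potential and the bonds
inside the first blocks, and $H_2$ the other bonds, which lie inside the second
blocks. Both have norm at most $h$. For each even $p$, Suzuki's
formula~\cite{suzuki} approximates $e^{-i\tau H}$ within $C_p(\tau h)^{p+1}$ by
a product of at most $C_p$ factors $e^{-i\tau\alpha H_1}$ and
$e^{-i\tau\alpha H_2}$ with real coefficients $\alpha$. Each factor acts
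separately on the blocks. By Eq.~\eqref{key} for four to seven sites, its action
on a block can be replaced by a norm-preserving permutation of the block
configurations, and the error of the factor is again bounded by
Eq.~\eqref{layer}. The resulting rule $\Phi_{\rm loc}$ is reversible, has a
range that depends only on $p$, and moves the integer density $a_s^2+b_s^2$ only
within blocks. For all $N\ge4$, $M\geq1$, $t\ge0$ and $z\in S$ it satisfies
\begin{equation}
\frac{|\Phi_{\rm loc}^tz-e^{-iH\tau t}z|}{\sqrt M}
\le C_p\,t\Big[(\tau h)^{p+1}+(N/M)^{1/4}\Big].
\end{equation}
With $\tau h=(N/M)^{1/(4p+4)}$, the right side is
$2C_ph\tau t\,(N/M)^{p/(4p+4)}$. At a given physical time $\tau t$ this depends
on $N$ and $M$ only through the mean density $M/N$, and for large $p$ the
exponent approaches the limit $1/4$ set by Eq.~\eqref{onestep}.

These rules are less simple than the creation process of Ref.~\cite{dlt}. They
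are defined by matchings rather than by a formula, and they need not commute
exactly with translations. The tables of the local rule have a size polynomial
in $M$, whereas the table of Eq.~\eqref{rule} has one entry for each
configuration. We have not evaluated the constant $C$, and we do not claim that
the power $N^{5/4}$ is optimal. Within these limits, the two-species image can
be taken literally. The populations are whole numbers, the combined distribution
consists of $M$ units that are never created or lost, and for a free particle it
can remain close to the quantum mechanical distribution at all times.

\end{document}
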